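# Soundness of Progress-Measure Supermartingales by a Telescoping Product

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the central theorem in Kura and Unno's hierarchy of supermartingales: a Markov chain that admits a *lexicographic progress-measure supermartingale* (LexPMSM) satisfies its parity condition almost surely. From each coordinate of the certificate we build an explicit product of ratios. Every such product has expectation at most 1, and on every violating trace one of them telescopes and tends to infinity. Fatou's lemma then finishes the proof. The argument needs no stopping time, fixed point or martingale convergence theorem, and it does not assume the soundness of one-dimensional certificates. It covers arbitrary measurable state spaces and infinite one-step expectations. We also prove the rest of the hierarchy, replacing its two fixed-point characterisations by one counting lemma, and we show that the two inclusions involving non-lexicographic progress measures are strict.

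## 1 Introduction

### 1.1 Background and Motivation

A supermartingale certificate reduces a property of the infinite traces of a probabilistic program to inequalities about single steps. For $\omega$-regular properties, Abate, Giacobbe and Roy [1] introduced *Streett supermartingales* (SSMs). Kura and Unno [8] added five stronger certificates: *generalised* Streett supermartingales (GSSMs), *progress-measure supermartingales* (PMSMs), lexicographic versions of both (LexGSSMs and LexPMSMs), and *distribution-valued* Streett supermartingales (DVSSMs). They ordered these by the problems that each can verify (Fig. 1).

$$
\begin{array}{ccccccccccc}
\mathsf{SSM}&\subsetneq&\mathsf{GSSM}&\subsetneq&\mathsf{PMSM}&\subsetneq&\mathsf{LexPMSM}&=&\mathsf{LexGSSM}&\subsetneq&\mathsf{DVSSM}\\
&&\|&&&&&&&&\|\\
&&\text{positive}&&&&&&&&\text{null recurrence}\\
&&\text{recurrence}&&&&&&&&=\text{a.s. satisfaction}
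\end{array}
$$

*Fig. 1. The hierarchy of [8]. The two inclusions next to $\mathsf{PMSM}$ appear there without strictness.*

The hardest step is the soundness of LexPMSMs [8, Theorems 5.6 and 5.10]. It places PMSMs, LexPMSMs and LexGSSMs below the top of the hierarchy, and we call it the *main theorem*.

*Limitations of existing proofs.* Along a trace that violates the parity condition, some coordinate of the certificate eventually never increases in expectation, and it decreases in expectation infinitely often. The difficulty is the word "eventually". The time at which this behaviour begins depends on the future, and the coordinate need not be integrable at that time.

The proof in [8] constructs a measurable level function, passes five times to a smaller event of positive probability, and estimates a stopped process. The simplest earlier proof that we know is by Takisaka, Qing and Zhang [13, Section 2.2]. They read a lexicographic certificate as a sequence of GSSMs for auxiliary Streett pairs. This moves the difficulty into the soundness theorem for GSSMs. In [8], that theorem rests on a least-fixed-point description of an expected number of visits, on Park induction, and on restarting the chain at every possible time.

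### 1.2 Our Contributions

*Ideas behind the proof.* To each coordinate we add 1 and the number of times it has so far decreased by at least 1 in expectation. This gives a positive process $Z_n$. We multiply the ratios $Z_{t+1}/Z_t$, omitting the steps at which the coordinate increases in expectation. Each remaining factor has conditional mean at most 1, so the product has mean at most 1.

If only finitely many steps of a trace are omitted, the product is eventually a positive multiple of $Z_n$. Thus the uncontrolled initial part of the trace contributes only a constant factor, which we never have to estimate.

The paper contains the following results.

- A proof of the main theorem from the definition of the trace measure and Fatou's lemma (Theorem 3.3).
- The characterisations of GSSMs and DVSSMs, obtained together and without order theory (Theorem 4.3).
- All remaining relations in Fig. 1, including the two additional separations (Theorem 5.4).

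No result of [8] or [13] is used without proof. We do not revisit the synthesis algorithm of [8].

## 2 Preliminaries

### 2.1 Markov Chains

A *Markov chain* is a Markov kernel $x\mapsto F_x$ from a measurable space $S$ to itself. For measurable $f\colon S\to[0,\infty]$, put $\mathbb{X}f(x)=\int f\,\mathrm{d}F_x\in[0,\infty]$. The operator $\mathbb X$ acts on vectors coordinatewise. We write $\chi_A$ for the indicator of $A$.

Let $\mathbb P_x$ and $\mathbb E_x$ denote probability and expectation for the trace $x_0x_1\cdots$ started at $x_0=x$. By the construction of $\mathbb P_x$, every measurable $H\ge0$ satisfies

$$
\mathbb E_x[H(x_0,\dots,x_{n+1})]=\mathbb E_x\Big[\int H(x_0,\dots,x_n,y)\,\mathrm dF_{x_n}(y)\Big]. \tag{1}
$$

Section 3 uses only (1) and Fatou's lemma, which states that $\mathbb E[\liminf_n Y_n]\le\liminf_n\mathbb E[Y_n]$ for measurable $Y_n\ge0$.

Section 4 also uses monotone convergence and the Markov property [9, Chapter 3]: for measurable $H\ge 0$ on traces, $x\mapsto\mathbb E_x[H]$ is measurable and $\mathbb E_x[H(x_nx_{n+1}\cdots)]=\mathbb E_x[\mathbb E_{x_n}[H]]$.

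### 2.2 Streett and Parity Conditions

A *Streett pair* $(A,B)$ consists of two measurable subsets of $S$. A trace *violates* it if it visits $A$ infinitely often and $B$ only finitely often. A *Streett condition* is a finite conjunction of pairs.

A *parity condition* is given by a measurable priority function $p\colon S\to\{1,\dots,d\}$. A trace *violates* it if the least priority seen infinitely often is odd.

A condition holds *almost surely* if the violating traces have $\mathbb P_x$-probability 0 for every $x\in S$.

The two kinds of condition are compared through the usual translations.

- The *pairs of $p$* are $(\{p\le k\},\{p<k\})$ for odd $k\le d$. The pair for $k$ is violated exactly when $k$ is the least priority seen infinitely often. Their conjunction is therefore equivalent to $p$.
- The *priority function of $(A,B)$* is 2 on $B$, 3 on $A\setminus B$, and 4 elsewhere. Its pairs are $(\emptyset,\emptyset)$ and $(A\cup B,B)$, so it is equivalent to $(A,B)$.

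### 2.3 Supermartingale Certificates

The following are the definitions of [1, 8], with the orders written out. Certificates take finite values, but their one-step expectations may be infinite.

**Definition 2.1.** Let $v\in[0,\infty)^m$ and $w\in[0,\infty]^m$. Write $v\succ w$ if there is an $l$ with $v_l\ge w_l+1$ and $v_i\ge w_i$ for all $i<l$. Write $v\succeq w$ if $v\succ w$ or $v_i\ge w_i$ for all $i$.

**Definition 2.2.** Fix a pair $(A,B)$. All maps below are measurable.

- An *SSM* is a map $r\colon S\to[0,\infty)$ with $\mathbb Xr\le r-\epsilon\chi_{A\setminus B}+K\chi_B$ for some constants $\epsilon,K>0$.
- A *GSSM* is a map $r\colon S\to[0,\infty)$ with $\mathbb Xr\le r-\chi_A$ outside $B$.
- A *LexGSSM* is a map $r\colon S\to[0,\infty)^m$ with $r\succeq\mathbb Xr$ outside $B$ and $r\succ\mathbb Xr$ on $A\setminus B$. For $m=1$ this is a GSSM.
- A *DVSSM* is a Markov kernel $\zeta$ from $S$ to $\mathbb N$ whose tails $T(x,a)=\zeta_x(\{c\in\mathbb N\mid c\ge a\})$ satisfy
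$$\int T(y,a-\chi_A(x))\,\mathrm dF_x(y)\le T(x,a)\qquad(x\notin B,\ a\in\mathbb Z).$$
For $a\le0$ this inequality holds automatically.

A certificate for a Streett condition consists of one certificate for each pair. In all four cases, $(A,B)$ and $(A\cup B,B)$ have the same certificates, and $(\emptyset,\emptyset)$ has a constant one. Hence replacing $(A,B)$ by the pairs of its priority function does not affect the existence of certificates.

**Definition 2.3.** A *LexPMSM* for $p$ is a tuple of measurable *blocks* $r^i\colon S\to[0,\infty)^{m_i}$, $1\le i\le d$, such that one of the following holds at each state $x$:

- for some $l\le p(x)$, we have $r^l(x)\succ\mathbb Xr^l(x)$, and $r^i(x)\succeq\mathbb Xr^i(x)$ for all $i<l$;
- $p(x)$ is even, and $r^i(x)\succeq\mathbb Xr^i(x)$ for all $i\le p(x)$.

A *PMSM* is a LexPMSM with $m_1=\dots=m_d=1$.

## 3 Progress-Measure Supermartingales and Telescoping Products

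We first restate the definitions in terms of single coordinates. We then prove the main theorem and transfer it to LexGSSMs.

### 3.1 Drops and Rises

**Definition 3.1.** A measurable $f\colon S\to[0,\infty)$ *drops* at $x$ if $\mathbb Xf(x)\le f(x)-1$. It *rises* at $x$ if $\mathbb Xf(x)>f(x)$.

Both conditions define measurable sets of states. Given a LexPMSM, list its scalar coordinates block after block as $r_1,\dots,r_m$, and put $q_k=m_1+\dots+m_k$.

**Lemma 3.2.** Let $x\in S$.

1. A measurable $u\colon S\to[0,\infty)^h$ satisfies $u(x)\succeq\mathbb Xu(x)$ if and only if every coordinate that rises at $x$ is preceded by one that drops at $x$. It satisfies $u(x)\succ\mathbb Xu(x)$ if and only if, in addition, some coordinate drops at $x$.
2. A LexPMSM has the following properties.
   - **(R)** If $j\le q_{p(x)}$ and $r_j$ rises at $x$, then some $r_i$ with $i<j$ drops at $x$.
   - **(D)** If $p(x)$ is odd, then some $r_j$ with $j\le q_{p(x)}$ drops at $x$.

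*Proof.* (1) If no coordinate drops, then $\succ$ fails and $\succeq$ says that none rises. Otherwise both relations say that no rise precedes the first drop.

(2) A rise in a block satisfying $\succeq$ is preceded by a drop in that block. Any other block of index at most $p(x)$ comes after a block satisfying $\succ$, which contains a drop. If $p(x)$ is odd, one of the first $p(x)$ blocks satisfies $\succ$. ∎

### 3.2 Soundness

**Theorem 3.3 (main theorem).** If a LexPMSM for $p$ exists, then the parity condition $p$ holds almost surely.

*Proof.* For a trace $x_0x_1\cdots$ and $1\le j\le m$, define

$$
Z^j_n=1+r_j(x_n)+\#\{t<n\mid r_j\text{ drops at }x_t\},
\qquad
M^j_n=\prod_{\substack{t<n\\ r_j\text{ does not rise at }x_t}}\frac{Z^j_{t+1}}{Z^j_t}.
$$

These are measurable functions of $x_0,\dots,x_n$ with values in $(0,\infty)$, and $M^j_0=1$.

*Almost surely no product tends to infinity.* Fix $x_0,\dots,x_n$. If $r_j$ rises at $x_n$, then $M^j_{n+1}=M^j_n$. Otherwise

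$$
\int Z^j_{n+1}\,\mathrm dF_{x_n}(x_{n+1})
=Z^j_n+\mathbb Xr_j(x_n)-r_j(x_n)+\chi_{\{r_j\text{ drops}\}}(x_n)\le Z^j_n .
$$

In both cases $\int M^j_{n+1}\,\mathrm dF_{x_n}(x_{n+1})\le M^j_n$. By (1), $\mathbb E_x[M^j_n]\le1$ for all $x$ and $n$. Fatou's lemma gives $\mathbb P_x[M^j_n\to\infty]=0$.

*On every violating trace some product tends to infinity.* Fix a trace on which the least priority $k$ seen infinitely often is odd. By (D), one of $r_1,\dots,r_{q_k}$ drops at infinitely many times. Let $r_j$ be the first that does.

From some time $n_0$ on, we have $p(x_t)\ge k$ and no $r_i$ with $i<j$ drops at $x_t$. Since $j\le q_k\le q_{p(x_t)}$, property (R) shows that $r_j$ does not rise at these states. So the product telescopes:

$$
M^j_n=\frac{M^j_{n_0}}{Z^j_{n_0}}\,Z^j_n\qquad(n\ge n_0).
$$

The first factor is a positive constant, and $Z^j_n\to\infty$ because $r_j$ drops infinitely often.

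The violating traces are therefore covered by the $m$ null sets $\{M^j_n\to\infty\}$. ∎

**Remark 3.4.** Adding the retained increments $Z^j_{t+1}-Z^j_t$ would not work in the same way. For example, let a deterministic chain alternate between two states at which $r_j$ equals 0 and 2. Every retained increment is $-1$, so the sums are unbounded below and the hypothesis of Fatou's lemma fails. A product of ratios stays positive whichever steps are omitted.

### 3.3 Translations to and from LexGSSMs

The following translations are those of [8, Propositions 5.13 and 5.14].

**Proposition 3.5.** A priority function $p$ has a LexPMSM if and only if each of its pairs has a LexGSSM. If each of its pairs has a GSSM, then $p$ has a PMSM.

*Proof.* Take a LexPMSM and an odd $k\le d$, and let $u=(r_1,\dots,r_{q_k})$. By Lemma 3.2, $u\succeq\mathbb Xu$ on $\{p\ge k\}$ and $u\succ\mathbb Xu$ on $\{p=k\}$. Thus $u$ is a LexGSSM for $(\{p\le k\},\{p<k\})$.

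Conversely, let $r^k$ be a LexGSSM for that pair when $k$ is odd, and the scalar 0 when $k$ is even. Then $r^k(x)\succeq\mathbb Xr^k(x)$ for every $k\le p(x)$, and $\succ$ holds when $k=p(x)$ is odd. So Definition 2.3 is satisfied. If the given certificates are GSSMs, all blocks are scalar. ∎

**Corollary 3.6.** A pair with a LexGSSM holds almost surely.

*Proof.* Apply Proposition 3.5 and Theorem 3.3 to the priority function of the pair. ∎

### 3.4 Comparison with Existing Proofs

Each proof has three tasks, which the table lists.

| Task | Kura–Unno [8] | Reduction of [13], with GSSM soundness from [8] | Theorem 3.3 |
|---|---|---|---|
| Select a coordinate | Level function and successive events of positive probability | Auxiliary Streett pairs | First coordinate that drops infinitely often on the trace |
| Handle the initial part of the trace | Fix a time and a bound, then stop the process | Restart the chain by the Markov property | It is a constant factor |
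| Obtain probability 0 | Sum the drift of the stopped process | Least fixed point and Park induction | $\mathbb E_x[M^j_n]\le1$ and Fatou's lemma |

The first row expresses the same combinatorial fact three times, and we claim no novelty for it. The saving is in the other two rows. The reduction of [13] is short once the one-dimensional theorem is granted. In Theorem 3.3, one displayed inequality and one telescoping identity replace that theorem and its proof.

## 4 Recurrence and Streett Supermartingales

This section is independent of Section 3. It identifies the problems verified by GSSMs and by DVSSMs. We fix a pair $(A,B)$ throughout.

### 4.1 Counting Visits

**Definition 4.1.** For a trace $x_0x_1\cdots$, put

$$N_n=\#\{t<n\mid x_t\in A\text{ and }x_0,\dots,x_t\notin B\},\qquad N=\sup_nN_n.$$

As in [8], the chain is *positively recurrent* for $(A,B)$ if $\mathbb E_x[N]<\infty$ for all $x$. It is *null recurrent* if $\mathbb P_x[N<\infty]=1$ for all $x$. In this terminology, positive recurrence implies null recurrence.

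**Lemma 4.2.** Let $\varphi\colon\mathbb N\to[0,\infty)$ be non-decreasing, and set $\varphi(\infty)=\sup_c\varphi(c)$. Suppose that a measurable $v\colon S\times\mathbb N\to[0,\infty)$ satisfies $v(x,c)\ge\varphi(c)$ everywhere, and

$$\int v(y,c+\chi_A(x))\,\mathrm dF_x(y)\le v(x,c)\qquad(x\notin B,\ c\in\mathbb N).$$

Then $\mathbb E_x[\varphi(N)]\le v(x,0)$ for all $x$.

*Proof.* Put $V_n=v(x_n,N_n)$ if none of $x_0,\dots,x_{n-1}$ is in $B$, and $V_n=V_{n-1}$ otherwise. In the second case $N_n=N_{n-1}$, so $V_n\ge\varphi(N_n)$ by induction. The hypothesis and (1) give $\mathbb E_x[V_{n+1}]\le\mathbb E_x[V_n]$. Hence $\mathbb E_x[\varphi(N_n)]\le v(x,0)$, and monotone convergence gives the claim. ∎

### 4.2 Generalised and Distribution-Valued Streett Supermartingales

**Theorem 4.3.**

1. A GSSM exists if and only if the chain is positively recurrent.
2. A DVSSM exists if and only if the chain is null recurrent.
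3. The chain is null recurrent if and only if $(A,B)$ holds almost surely.

*Proof.* Given a GSSM $r$, apply Lemma 4.2 with $\varphi(c)=c$ and $v(x,c)=c+r(x)$. This gives $\mathbb E_x[N]\le r(x)<\infty$.

Given a DVSSM and $a\in\mathbb N$, apply it with $\varphi=\chi_{[a,\infty)}$ and $v(x,c)=T(x,a-c)$. This gives $\mathbb P_x[N\ge a]\le T(x,a)$, which tends to 0 as $a\to\infty$.

For the converses, note that

$$N(x_0x_1\cdots)=\chi_A(x_0)+N(x_1x_2\cdots)\qquad(x_0\notin B).$$

By the Markov property, the mean of $N$ under $\mathbb P_x$ satisfies the GSSM inequality with equality. Likewise, the law of $N$ under $\mathbb P_x$ satisfies the DVSSM inequalities with equality. Both depend measurably on $x$. Positive recurrence makes the mean finite, and null recurrence makes the law a distribution on $\mathbb N$. This proves the first two claims.

Finally, a trace violates $(A,B)$ exactly when one of its suffixes has $N=\infty$. So almost sure satisfaction implies null recurrence. Conversely, under null recurrence, the suffix starting at time $n$ has $N=\infty$ with probability $\mathbb E_x[\mathbb P_{x_n}[N=\infty]]=0$. A union over $n$ proves the third claim. ∎

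## 5 Separating the Certificates

Three examples complete the hierarchy. The first condenses the nested loop of [8, Example 3.9]. The second adapts [8, Examples 3.8 and 4.11]. The third, with its argument, is [8, Example 4.12].

**Example 5.1 (a GSSM but no SSM).** Let $S=A=\mathbb N$ and $F_x=\delta_{x+1}$, and let $B$ be the set of squares. Then $x\mapsto\lceil\sqrt x\,\rceil^2-x$ is a GSSM. There are $n$ squares below $n^2$, so an SSM $r$ would satisfy

$$0\le r(n^2)\le r(0)+Kn-\epsilon(n^2-n).$$

This fails for large $n$. ∎

**Example 5.2 (PMSMs lie strictly in between).** Let $S=\mathbb N\cup\{*\}$, with

$$F_*=\sum_{i\ge1}2^{-i}\delta_{2^i},\qquad F_n=\delta_{n-1}\quad(n\ge1),\qquad F_0=\delta_0.$$

For the pair $(S\setminus\{0\},\emptyset)$ we have $\mathbb E_*[N]=\infty$, so this pair has no GSSM. Let $f=\chi_{\{*\}}$, and let $g(n)=n$ and $g(*)=0$. Then $f$ drops at $*$ and never rises, while $g$ drops at every $n\ge1$ and rises only at $*$.

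First give state 0 priority 4 and all other states priority 3. Then $(f,g,0,0)$ is a PMSM, but the pair for $k=3$ is the one above and has no GSSM.

Next give state 0 priority 2 and all other states priority 1. The blocks $(f,g)$ and $0$ form a LexPMSM. By (R) and (D), the first coordinate of a PMSM would never rise and would drop at every state except 0. It would be a GSSM for the pair above, so no PMSM exists. In particular, the power of PMSMs depends on how the priorities are numbered. ∎

**Example 5.3 (a DVSSM but no LexGSSM).** From every starting point, the simple symmetric random walk on $\mathbb Z$ almost surely visits 0 infinitely often [10]. By Theorem 4.3, the pair $(\mathbb Z\setminus\{0\},\{0\})$ has a DVSSM.

Suppose that it has a LexGSSM. Some coordinate drops at each $x>0$, so there is a first coordinate $f$ that drops at infinitely many $x>0$. By Lemma 3.2, $f$ does not rise at large $x$. The differences $\Delta(x)=f(x+1)-f(x)$ satisfy

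$$\Delta(x)-\Delta(x-1)=2\big(\mathbb Xf(x)-f(x)\big).$$

The right side is at most 0 for all large $x$, and at most $-2$ for infinitely many $x>0$. So $\Delta(x)\to-\infty$, which contradicts $f\ge0$. ∎

**Theorem 5.4 (hierarchy).** All relations in Fig. 1 hold, where Streett and parity conditions are compared as in Section 2.2.

*Proof.* An SSM divided by $\epsilon$ is a GSSM. Proposition 3.5 gives $\mathsf{GSSM}\subseteq\mathsf{PMSM}$ and $\mathsf{LexPMSM}=\mathsf{LexGSSM}$, and every PMSM is a LexPMSM. Theorem 4.3, applied to each pair, gives the characterisations of $\mathsf{GSSM}$ and $\mathsf{DVSSM}$. With Corollary 3.6, it also gives $\mathsf{LexGSSM}\subseteq\mathsf{DVSSM}$. Examples 5.1–5.3 show that the four inclusions are strict. ∎

## 6 Related Work

*Supermartingales for $\omega$-regular properties.* The statements of Theorems 3.3, 4.3 and 5.4 are due to Kura and Unno [8], apart from the strictness of the two inclusions next to $\mathsf{PMSM}$. We also follow [8] in the suffix argument of Theorem 4.3 and in using the mean and the law of $N$ as certificates. Distribution-valued certificates for termination go back to [14]. Lemma 4.2 is a standard drift estimate in the tradition of Foster [5], as is the addition of a counter to a ranking function.

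The soundness of SSMs was derived in [1] from the Robbins–Siegmund theorem [12]. That theorem is stated for finite upward drifts, whereas a coordinate of a LexPMSM may have infinite upward drift, as $g$ does in Example 5.2. Abate, Giacobbe, Ichtchenko and Roy [2] obtain different certificates, which are scalar-valued and complete on countable state spaces.

*Lexicographic certificates.* Selecting the most significant index that recurs is the classical argument for progress measures [7]. Agrawal, Chatterjee and Novotný [3] introduced lexicographic ranking supermartingales, and their soundness proof is the model for the one in [8]. The observation that the coordinates of a LexPMSM can be treated one at a time belongs to Takisaka, Qing and Zhang [13]. Their main results concern certificates that may take negative values, which we do not cover.

*Betting arguments.* Proving that an event is null by exhibiting a non-negative martingale that is unbounded on it is Ville's method [15]. Omitting steps according to the past is a multiplicative form of optional skipping [4]. Products of factors with conditional mean at most 1 are standard in sequential testing [11].

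The construction closest to ours is that of Giacobbe, Henzinger, Kueffner, Yu and Žikelić [6]. Their runtime monitor bets multiplicatively on the increments of a certificate, and it stakes nothing where no drift condition applies. It tests whether the drift inequalities hold in a deployed system. Our contribution is to choose the factors so that the product telescopes and diverges on every violating trace, which turns such a bet into a soundness proof.

## 7 Conclusions and Future Work

A LexPMSM yields finitely many explicit products of mean at most 1, and every violation of the parity condition makes one of them diverge. This proves the main theorem of [8]. One counting lemma, two translations and three examples give the rest of the hierarchy. The products depend on the positivity of $Z^j_n$, and we leave open whether a modified product can handle the weakly non-negative certificates of [13].
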